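\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}\def\ft{{\mathfrak t}}
\def\fs{{\mathfrak s}}\def\fn{{\mathfrak n}}
\def\cB{{\mathcal B}}\def\cG{{\mathcal G}}\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cT{{\mathcal T}}\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\sx{{\mathsf x}}\def\sy{{\mathsf y}}
\def\tphi{{\widetilde\phi}}\def\tpi{{\widetilde\pi}}\def\tPi{{\widetilde\Pi}}
\newcommand{\lda}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
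\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\sffamily Integrable defects in all affine Toda field theories:\\[2mm]
canonical transformations and Liouville integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We construct Lagrangian defects of B\"acklund type for the Toda field theory of every affine Dynkin diagram, twisted or not. This includes the exceptional diagrams, for which no defect appears to have been known. The kinetic term of the defect has constant coefficients, and its potential is a finite sum of exponentials which is positive for real fields. The defect conditions are a canonical transformation for the equal-space Poisson bracket, as Caudrelier showed for the sine-Gordon model. We also prove Liouville integrability for the equal-time bracket. The Lagrangian determines this bracket, the monodromy matrix through the defect obeys the classical $r$-matrix algebra without regularisation, and the local conserved charges are in involution on solutions.
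\end{abstract}

\section{Introduction}

A point defect usually destroys the conservation laws of an integrable field theory. It is therefore natural to ask which theories admit defects that preserve them, and whether the Hamiltonian structure behind them survives too. Affine Toda field theories, of which the sine-Gordon model is the simplest, are the standard testing ground for both questions.

Bowcock, Corrigan and Zambon found Lagrangian defects for the sine-Gordon model and the series $A_r^{(1)}$, and recognised the defect conditions as B\"acklund transformations frozen at a point \cite{BCZ1,BCZ2}. The conserved charges can be generated from a defect matrix \cite{VC}. Their Poisson brackets are more delicate, because this matrix depends on the fields at a single point. In \cite{HK,AD,Do} the problem is treated through a lattice regularisation, or by postulating the $r$-matrix algebra for the defect matrix and deriving sewing conditions. A description by constraints is sketched in \cite{CZ}. Caudrelier and Kundu \cite{CK} proposed using a second, equal-space bracket instead. In the paper which is our starting point \cite{C}, Caudrelier proved that the sine-Gordon defect is a canonical transformation for that bracket, generated by the defect action. He deduced that the quantities conserved \emph{in space} are in involution.

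Two questions remained. The first is existence. Corrigan and Zambon covered $A_2^{(2)}$ by adding an auxiliary field at the defect, and raised the problem of reaching all Toda models \cite{CZ}. Robertson \cite{Ro} and Bristow and Bowcock \cite{BB} obtained momentum conserving defects for the series $B$, $C$ and $D$, and Bristow found a defect matrix for $D_4^{(1)}$ \cite{Br}. We know of no Lagrangian defect for a diagram of type $E$, $F$, $G$ or $D_4^{(3)}$. The second question is whether the quantities conserved \emph{in time} by a Lagrangian defect are in involution for the equal-time bracket of that Lagrangian. It is described as unsettled in \cite{Br}, even without auxiliary fields.

We answer both questions. We show that any rational defect matrix with the natural behaviour at $\lda=0,\infty$ determines a Lagrangian defect, which is canonical for the equal-space bracket and Liouville integrable for the equal-time bracket. We then construct, for every affine diagram, such a defect which is real, globally defined and of positive energy (Theorem \ref{main}). As in \cite{C}, Liouville integrability means the existence of infinitely many independent conserved quantities in involution. We do not construct action-angle variables.

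Several tools come from elsewhere. The use of rational loops for B\"acklund transformations is the dressing method, see \cite{TU}. Our residue two-form is a trigonometric version of the symplectic form on the leaves of the Sklyanin bracket \cite{HM,EP}. Parametrisation by reduced words, the positivity argument of Step 2 in Appendix \ref{AppC}, and constant brackets in logarithmic coordinates are familiar from total positivity \cite{Lu,FZ,KZ}. Reduced words of translations are used in the same way for affine geometric crystals \cite{KNO}, which are realised by loops in type $A$ in \cite{LP}. Each half of our potential is modelled on the functions of \cite{BK,HNY}; see also \cite{Dec}. Related generating functions for Toda chains of classical type appear in \cite{GLO}.

Section \ref{bulk} recalls the bulk theory and its two brackets. Section \ref{defect} derives the Lagrangian from the defect matrix and proves the canonical property and Liouville integrability. Section \ref{constr} contains the construction for every diagram, with examples. Conclusions are drawn in Section \ref{concl}, and three proofs are deferred to the Appendix.

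\section{Multisymplectic structure of affine Toda field theories}\label{bulk}

\subsection{Algebraic data}

Fix an affine Dynkin diagram $X_N^{(1)}$, $X_N^{(2)}$ or $X_N^{(3)}$ with nodes $0,\dots,r$. Let $\fg$ be the complex simple Lie algebra of type $X_N$, let $\la\,,\ra$ be a positive multiple of its Killing form, and let $G$ be the adjoint group. We use matrix notation and write $g\cdot a=gag^{-1}$. With a suitable numbering of the nodes, the following facts hold. The first four are standard, see \cite[Chapters 8 and 14]{Kac} and \cite{DS}.
\begin{itemize}
\item[(A1)] There is an automorphism $C$ of $\fg$ of order $h$, the Coxeter automorphism, with eigenspaces $\fg_j$ for the eigenvalues $\epsilon^j$, $\epsilon=e^{2\pi i/h}$. The subalgebra $\fh=\fg_0$ is abelian of dimension $r$. The spaces $\fg_1$ and $\fg_{-1}$ have bases $E_0,\dots,E_r$ and $F_0,\dots,F_r$, which generate over $\RR$ a real form of $\fg$. For $c\in\fh$,
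\[
[c,E_i]=\la\alpha_i,c\ra E_i,\quad [c,F_i]=-\la\alpha_i,c\ra F_i,\quad [E_i,F_j]=\delta_{ij}\alpha_i^\vee,\quad \alpha_i^\vee=2\alpha_i/|\alpha_i|^2 .
\]
The $\alpha_i$ span a Euclidean real form $\fh_\RR$ of $\fh$, and $\sum n_i\alpha_i=0$ with positive integers $n_i$ and $n_0=1$.
\item[(A2)] Call a function $f(\lda)$ with values in $\fg$ or $G$ a \emph{loop} if $f(\epsilon\lda)=C(f(\lda))$. The Laurent polynomial loops in $\fg$ form the derived affine algebra modulo its centre, $\widehat\fg$, with Chevalley generators $e_i=\lda E_i$ and $f_i=\lda^{-1}F_i$. The power of $\lda$ is the principal degree. The real root spaces are the spaces of given degree and given nonzero $\fh$-weight. They are one-dimensional.
\item[(A3)] The centraliser $\ft$ of $\fh$ is a Cartan subalgebra of $\fg$. It has a system of simple roots which $C$ permutes in $r$ orbits. For $i\ge1$, $E_i$ is a sum of nonzero root vectors, one for each root of the $i$-th orbit. The element $E_0$ is a sum of negative root vectors.
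\item[(A4)] With $m_i=|\alpha_i|\sqrt{n_i/8}$, the elements $\Lambda_+=\sum m_iE_i$ and $\Lambda_-=\sum m_iF_i$ commute and are regular semisimple. Their common centraliser $\fs$ satisfies $\fs\cap\fh=0$.
\item[(A5)] The function $\sum x_iE_i\mapsto\prod x_i^{n_i}$ is the restriction of a $G$-invariant polynomial on $\fg$. Indeed, whenever $\fg_1$ contains a regular nilpotent element, every polynomial on $\fg_1$ invariant under the connected group of $\fg_0$ extends to a $G$-invariant one \cite[Section 3]{Pa}. Here $E_1+\dots+E_r$ is such an element.
\end{itemize}
We write $a_\fh=\frac1h\sum_jC^ja$ for the projection on $\fh$, and $\CT_0$, $\CT_\infty$ for the constant terms of expansions at $0$ and $\infty$.

\subsection{Poisson brackets and Lax pair}

The field $\phi$ takes values in $\fh$ and has Lagrangian density
\begin{equation}
\cL_\phi=\tfrac12\la\phi_t,\phi_t\ra-\tfrac12\la\phi_x,\phi_x\ra-\cW(\phi),\qquad \cW(\phi)=\sum_{i=0}^rn_i\big(e^{\la\alpha_i,\phi\ra}-1\big).
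\end{equation}
The two conjugate momenta are $\pi=\phi_t$ and $\Pi=-\phi_x$. The equal-time bracket $\{\,,\}_S$ and the equal-space bracket $\{\,,\}_T$ of \cite{CK,C} come from the two-forms
\[
\int\la\delta\phi\wedge\delta\pi\ra\,dx\qquad\text{and}\qquad\int\la\delta\phi\wedge\delta\Pi\ra\,dt .
\]
For a two-form $\Omega$, our conventions are $\Omega(X_F,\cdot)=dF$ and $\{F,F'\}=\Omega(X_F,X_{F'})=X_{F'}F$. We take the fields to be complex. All identities are holomorphic in them, so they restrict to real fields. For $A_1^{(1)}$ they also restrict to imaginary fields, which gives the sine-Gordon model.

Put $P=e^{\phi/2}\cdot\Lambda_+$ and $Q=e^{-\phi/2}\cdot\Lambda_-$, so that $[P,Q]=\frac14\nabla\cW$. The field equation is $U_t-V_x+[U,V]=0$, where \cite{MOP}
\begin{equation}
U=-\tfrac12\pi+\lda P+\lda^{-1}Q,\qquad V=\tfrac12\Pi+\lda P-\lda^{-1}Q .
\end{equation}
We denote by $T(x,y,\lda)$ and $\cT(t,t',\lda)$ the transition matrices of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$.

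\subsection{Conservation laws}\label{CL}

Since $\operatorname{ad}\Lambda_-$ is invertible on $\fs^\perp$, there is a unique formal loop $g=e^{-\phi/2}\exp\sum_{n\ge1}\lda^n\Gamma_n$ with $\Gamma_n\in\fs^\perp$ such that
\begin{equation}
u=g^{-1}Ug-g^{-1}g_x=\lda^{-1}\Lambda_-+O(\lda)
\end{equation}
takes values in $\fs$. The $\Gamma_n$ are local in $\phi,\pi$ and vanish on the vacuum $\phi=\pi=0$. On a solution, put $w=g^{-1}Vg-g^{-1}g_t=-\lda^{-1}\Lambda_-+O(1)$. The equation $u_t-w_x+[u,w]=0$ shows, order by order, that $w$ also takes values in $\fs$. Hence
\begin{equation}\label{conslaw}
u_t=w_x .
\end{equation}
The coefficients of $u$ are the densities of the usual local charges, infinitely many of which are independent \cite{MOP,DS}. There is a second expansion at $\lda=\infty$, with $g=e^{\phi/2}\exp\sum_{n\ge1}\lda^{-n}\Gamma_{-n}$, in which $u$ and $w$ both begin with $\lda\Lambda_+$.

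\subsection{The classical $r$-matrix for the two brackets}

With an orthonormal basis $t_a$ of $\fg$, the trigonometric $r$-matrix is
\begin{equation}
r_{12}(\lda,\mu)=\sum_aR(\lda,\mu)t_a\otimes t_a,\qquad R(\lda,\mu)=-\frac1{4h}\sum_{j=0}^{h-1}\frac{\lda+\epsilon^j\mu}{\lda-\epsilon^j\mu}\,C^j .
\end{equation}
We need the usual ultralocal relation \cite{FT} in the following form.

\begin{lemma}\label{bulklemma}
Let $S(x)\in\fg$ solve $S_x=[U(\mu),S]$ and put $W(x,\lda)=R(\lda,\mu)S(x)$. Define a variation of the fields by
\begin{equation}\label{Xbulk}
X\phi=-\tfrac12S_\fh,\qquad X\pi=-\tfrac12[\mu P-\mu^{-1}Q,S]_\fh .
\end{equation}
Then $W|_{\lda=\infty}=-W|_{\lda=0}=\frac12X\phi$, and
\begin{equation}\label{bulkid}
\la S,\delta U(\mu)\ra=\la X\phi,\delta\pi\ra-\la X\pi,\delta\phi\ra,\qquad XU(\lda)=W_x+[W,U(\lda)] .
\end{equation}
\end{lemma}

\begin{proof}
The values of $W$ are immediate. The first identity follows from $\delta U(\lda)=-\frac12\delta\pi+\frac12[\delta\phi,\lda P-\lda^{-1}Q]$. For the second, apply
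\[
\frac{\lda+\mu}{\lda-\mu}\big(U(\mu)-U(\lda)\big)=-(\lda P-\lda^{-1}Q)-(\mu P-\mu^{-1}Q)
\]
with $\mu$ replaced by each $\epsilon^j\mu$. This gives $W_x+[W,U(\lda)]=\frac14[\lda P-\lda^{-1}Q,S_\fh]+\frac14[\mu P-\mu^{-1}Q,S]_\fh$, which is $XU(\lda)$.
\end{proof}

Without a defect this yields $\{T_1(\lda),T_2(\mu)\}_S=[r_{12},T_1(\lda)T_2(\mu)]$. The substitution $(x,\pi,Q)\to(t,-\Pi,-Q)$ turns $U$ into $V$, so that, as in \cite{C},
\begin{equation}\label{rT}
\{\cT_1(\lda),\cT_2(\mu)\}_T=-[r_{12}(\lda,\mu),\cT_1(\lda)\cT_2(\mu)] .
\end{equation}

\section{Affine Toda field theories with a defect: Liouville integrability}\label{defect}

The defect is at $x=0$. The field is $\phi$ on its right and $\tphi$ on its left, and a tilde marks any quantity built from $\tphi$.

\subsection{Frozen B\"acklund transformations and their Lagrangians}

\subsubsection{Families of defect matrices}

Fix a finite set $Z\subset\CC^*$ with $\epsilon Z=Z$. Fix also an element $v\in G$ which permutes the $E_i$, and the $F_i$, by a symmetry of the diagram, possibly the trivial one. Then $v$ fixes $\Lambda_\pm$, so it lies in the torus $\exp\fs$.

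\begin{definition}
A defect matrix is a rational loop $K$, holomorphic from $\PP^1\setminus Z$ to $G$, with $K(0)=1$ and $K(\infty)=e^\psi v$ for some $\psi\in\fh$.
\end{definition}

We expand $K=1+\lda k_++\dots$ at $0$ and $K=(1+\lda^{-1}k_-+\dots)K(\infty)$ at $\infty$, where
\begin{equation}
k_+=\sum_{i=0}^r\chi_i^+E_i,\qquad k_-=\sum_{i=0}^r\chi_i^-F_i .
\end{equation}
On germs at $Z$ of meromorphic loops in $\fg$, consider the pairing
\begin{equation}
\la a,b\ra_Z=\sum_{\lda_0\in Z}\Res_{\lda=\lda_0}\la a,b\ra\frac{d\lda}\lda .
\end{equation}
For rational $a,b$ with no poles outside $Z\cup\{0,\infty\}$, it equals $\CT_\infty\la a,b\ra-\CT_0\la a,b\ra$. The space $\cO$ of holomorphic germs is its own annihilator, and so is $K\cdot\cO$.

Let $\cX_K$ be the space of rational loops $\xi$ in $\fg$ which have poles only in $Z$ and can be written there as $\xi=a-K\cdot b$ with $a,b\in\cO$. Let $\cX_K^0$ be the subspace where $\xi(0)=0$. Taking principal parts identifies $\cX_K^0$ with $(\cO+K\cdot\cO)/\cO$. On $\cX_K$ we set
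\begin{equation}
\kappa(\xi,\xi')=\la a,\xi'\ra_Z=-\la a,K\cdot b'\ra_Z .
\end{equation}
This is well defined, because $a$ is unique modulo $\cO\cap K\cdot\cO$. Expanding $\la\xi,\xi'\ra_Z$ gives
\begin{equation}\label{sym}
\kappa(\xi,\xi')+\kappa(\xi',\xi)=\la\xi(\infty),\xi'(\infty)\ra-\la\xi(0),\xi'(0)\ra .
\end{equation}

\begin{lemma}\label{kernel}
If $\xi\in\cX_K$ and $\kappa(\xi,\xi')=0$ for all $\xi'\in\cX_K^0$, then $\xi=K\cdot c$ with $c\in\fh$ constant. In particular, $\xi=0$ if it also vanishes at $0$ or at $\infty$.
\end{lemma}

\begin{proof}
The germ $a$ annihilates $K\cdot\cO$, so it belongs to $K\cdot\cO$. Hence $K^{-1}\cdot\xi$ is a loop without poles on $\PP^1$.
\end{proof}

\begin{definition}\label{family}
A complete family is a complex manifold $\cK$ with defect matrices $K(q)$ and vectors $\psi(q)$ as above, holomorphic in $q\in\cK$, such that:
\begin{itemize}
\item[(a)] locally in $q$, one has $K=AK_*B$ near $Z$, where the germ $K_*$ is independent of $q$ and $A,B$ are loops in $G$, holomorphic in $\lda$ and $q$;
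\item[(b)] the map $Y\mapsto\xi_Y=(YK)K^{-1}$ is an isomorphism from $T_q\cK$ to $\cX_K^0$.
\end{itemize}
\end{definition}

Condition (a) alone ensures that $\xi_Y\in\cX_K^0$, with $a=(YA)A^{-1}$. The expansions of $\xi_Y$ at $0$ and $\infty$ are
\begin{equation}\label{xiexp}
\xi_Y=\lda\,Yk_++O(\lda^2),\qquad \xi_Y=Y\psi+\lda^{-1}\big(Yk_-+[k_-,Y\psi]\big)+O(\lda^{-2}) .
\end{equation}
A complete family carries the two-form
\begin{equation}\label{omega}
\omega(Y,Y')=\kappa(\xi_Y,\xi_{Y'})-\kappa(\xi_{Y'},\xi_Y)=2\kappa(\xi_Y,\xi_{Y'})-\la Y\psi,Y'\psi\ra .
\end{equation}
We prove the following in Appendix \ref{AppA}.

\begin{proposition}\label{exist}
Every defect matrix belongs to a complete family. On any complete family, $\omega$ is closed.
\end{proposition}

\subsubsection{The Lagrangian and Lax pair approaches}

Fix a complete family and a one-form $\vartheta$ with $d\vartheta=-\omega$. Such a form always exists locally, and in Section \ref{constr} it will be global. The defect carries a variable $q(t)\in\cK$, and the boundary values of the fields are related by
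\begin{equation}\label{jump}
\phi(0,t)=v\cdot\tphi(0,t)+\psi(q(t)) .
\end{equation}
When $\psi$ is a submersion onto $\fh$, this does not constrain the fields: it trades $r$ components of $q$ for $\phi(0,t)$. We take $\cL=\theta(-x)\cL_\tphi+\theta(x)\cL_\phi+\delta(x)\cL_D$, with
\begin{gather}
\cL_D=\tfrac12\la v\cdot\tphi,\phi_t\ra-\tfrac12\la\phi,v\cdot\tphi_t\ra+\vartheta(q_t)-\cB,\label{LD}\\
\cB=\cB_++\cB_-,\qquad\cB_+=2\la\Lambda_-,k_+\ra,\qquad\cB_-=2\la e^\phi\cdot\Lambda_+,k_-\ra .\label{pot}
\end{gather}
The kinetic term of $\cL_D$ is a one-form on the space $\fh\times\cK$ of the pairs $(\tphi(0),q)$. Its exterior derivative is $-\omega_D$, where for tangent vectors $X,X'$ with components $Y,Y'$ along $\cK$,
\begin{equation}\label{omegaD}
\omega_D(X,X')=\omega(Y,Y')+\la X\phi,v\cdot X'\tphi\ra-\la X'\phi,v\cdot X\tphi\ra .
\end{equation}
Collecting the terms at $x=0$ in the variation of the action gives the \emph{defect conditions}
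\begin{equation}\label{EL}
\omega_D(\partial_t,X)-X\cB=\la\Pi,X\phi\ra-\la\tPi,X\tphi\ra\qquad\text{for all }X,
\end{equation}
where $\partial_t$ stands for the velocity of $(\tphi(0),q)$.

\begin{proposition}\label{Lax}
Let $L=e^{-\phi/2}Ke^{\tphi/2}$ at $x=0$. The defect conditions \eqref{EL} are equivalent to
\begin{equation}\label{eqL}
L_t=VL-L\widetilde V .
\end{equation}
\end{proposition}

\begin{proof}
Put $V'=\frac12(\phi_t+\Pi)+\lda\,e^\phi\cdot\Lambda_+-\lda^{-1}\Lambda_-$ and $\zeta=V'-K\cdot\widetilde V'$. Then \eqref{eqL} reads $K_tK^{-1}=\zeta$. The pole of $\zeta$ at $0$ cancels because $K(0)=1$, and the pole at $\infty$ cancels by \eqref{jump}. So $\zeta\in\cX_K$, with $a=V'$, and
\begin{equation}\label{zeta}
\zeta(0)=\tfrac12(\phi_t+\Pi-\tphi_t-\tPi)-[\Lambda_-,k_+],\qquad
\zeta(\infty)=\tfrac12(\psi_t+\Pi-v\cdot\tPi)+[e^\phi\cdot\Lambda_+,k_-] .
\end{equation}
For variations of $\tphi(0)$ at fixed $q$, condition \eqref{EL} says $\psi_t-2[e^\phi\cdot\Lambda_+,k_-]=\Pi-v\cdot\tPi$. This means that $K_tK^{-1}-\zeta$ vanishes at $\infty$.

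For a variation $Y$ of $q$ at fixed $\tphi(0)$, condition \eqref{EL} says, by \eqref{omega},
\[
2\kappa(K_tK^{-1},\xi_Y)=\la\phi_t+\Pi,Y\psi\ra+Y\cB .
\]
On the other hand, the residue theorem and \eqref{xiexp} give
\begin{align*}
2\kappa(\zeta,\xi_Y)=2\la V',\xi_Y\ra_Z&=\la\phi_t+\Pi,Y\psi\ra+2\la e^\phi\cdot\Lambda_+,Yk_-+[k_-,Y\psi]\ra+2\la\Lambda_-,Yk_+\ra\\
&=\la\phi_t+\Pi,Y\psi\ra+Y\cB .
\end{align*}
So this part of \eqref{EL} means $\kappa(K_tK^{-1}-\zeta,\xi_Y)=0$ for all $Y$. Condition (b) and Lemma \ref{kernel} complete the proof.
\end{proof}

Equation \eqref{eqL} is the time half of a B\"acklund transformation, and it is not overdetermined. The equation $\zeta(0)=0$ expresses $\phi_t+\Pi$ through $q$, $\tphi_t$ and $\tPi$. Once this is substituted, $\zeta$ lies in $\cX_K^0$, and by (b) the equation $K_tK^{-1}=\zeta$ is an ordinary differential equation for $q$. Thus the functions $\tphi,\tPi$ of $t$ and an initial value of $q$ determine $q$, $\phi$ and $\Pi$, locally in time.

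\subsection{The defect as a canonical transformation}

Consider fields at $x=0$ which are periodic in $t$, with a fixed period, and let $S_T=\oint\cL_D\,dt$. The conditions \eqref{EL} state exactly that
\begin{equation}\label{gen}
\delta S_T=\oint\big(\la\Pi,\delta\phi\ra-\la\tPi,\delta\tphi\ra\big)\,dt
\end{equation}
for all periodic variations of $(\tphi,q)$. Restricting to any smooth family of solutions and taking the exterior derivative, we get
\begin{equation}\label{can}
\oint\la\delta\phi\wedge\delta\Pi\ra\,dt=\oint\la\delta\tphi\wedge\delta\tPi\ra\,dt .
\end{equation}
On a time interval, the same computation holds up to the values of $\omega_D$ at the two ends.

Suppose that the equation for $q$, linearised about a periodic solution, has no Floquet multiplier equal to $1$. By the implicit function theorem, the periodic solution then persists uniquely under small changes of $(\tphi,\tPi)$, and $(\tphi,\tPi)\mapsto(\phi,\Pi)$ is a well defined map. Finally, \eqref{eqL} integrates to $\cT(t,t')=L(t)\widetilde\cT(t,t')L(t')^{-1}$. We have obtained the extension of the main result of \cite{C}.

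\begin{proposition}\label{canonical}
For every complete family, the defect conditions are canonical for $\{\,,\}_T$ in the sense of \eqref{can}, with generating functional $S_T$. The time monodromy matrices on the two sides are conjugate. Their spectral invariants are therefore equal, and by \eqref{rT} they are in involution for $\{\,,\}_T$.
\end{proposition}

\subsection{Liouville integrability for the equal-time bracket}

\subsubsection{The $r$-matrix algebra with a defect}

Fix $x_1<0<x_2$. A point of the phase space $\cP$ consists of smooth fields $(\tphi,\tpi)$ on $[x_1,0]$ and $(\phi,\pi)$ on $[0,x_2]$, and of a point $q\in\cK$, subject only to \eqref{jump}. The two-form determined by the Lagrangian is
\begin{equation}\label{Omega}
\Omega=\int_{x_1}^0\la\delta\tphi\wedge\delta\tpi\ra\,dx+\omega_D+\int_0^{x_2}\la\delta\phi\wedge\delta\pi\ra\,dx .
\end{equation}
It is closed. It also has no kernel. Indeed, the bulk components of a null vector vanish, so its component $Y$ satisfies $Y\psi=0$ and $\kappa(\xi_Y,\cdot)=0$ on $\cX_K^0$, and Lemma \ref{kernel} gives $Y=0$. Hence $\Omega$ defines a bracket $\{\,,\}_S$ on those functions which have a Hamiltonian vector field.

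The boundary value $\phi(0)$ is in general not such a function, and neither is $L$. This is the source of the difficulty recalled in the Introduction. It does not affect the monodromy matrix
\begin{equation}
M(\lda)=T(x_2,0,\lda)\,L(\lda)\,\widetilde T(0,x_1,\lda).
\end{equation}

\begin{theorem}\label{Sklyanin}
For every complete family and every $\mu\in\CC^*\setminus Z$, the entries of $M(\mu)$ have Hamiltonian vector fields on the whole of $\cP$. For $\lda\in\CC^*\setminus Z$ with $\lda^h\ne\mu^h$,
\begin{equation}\label{rS}
\{M_1(\lda),M_2(\mu)\}_S=[r_{12}(\lda,\mu),M_1(\lda)M_2(\mu)] .
\end{equation}
\end{theorem}

\begin{proof}
Let $F=f(M(\mu))$, where $f$ is a local holomorphic function on $G$. Define $S(x_2)\in\fg$ by $\la S(x_2),a\ra=df(aM(\mu))$. Extend it to the left by $S_x=[U(\mu),S]$, using $\widetilde U$ for $x<0$, and by the rule $S^+=L(\mu)\cdot S^-$ for the limits at $x=0^\pm$. Then $\la S(x_1),a\ra=df(M(\mu)a)$, and variation of constants gives
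\begin{equation}\label{dF}
\delta F=\int_{x_1}^0\la S,\delta\widetilde U(\mu)\ra\,dx+\la S^+,\delta L\,L^{-1}(\mu)\ra+\int_0^{x_2}\la S,\delta U(\mu)\ra\,dx .
\end{equation}

\emph{Definition of $X_F$.} On each side of the defect, define $X_F$ by \eqref{Xbulk} and put $W=R(\lda,\mu)S$. Write $p=X_F\phi(0)$ and $\widetilde p=X_F\tphi(0)$, and set
\[
a=\tfrac12p+e^{\phi/2}\cdot W^+,\qquad b=\tfrac12\widetilde p+e^{\tphi/2}\cdot W^-,\qquad\xi_F=a-K\cdot b .
\]
The poles of $\xi_F$ at $\lda=\epsilon^j\mu$ cancel, because $S^+=L(\mu)\cdot S^-$. By Lemma \ref{bulklemma}, $a(0)=b(0)=0$, $a(\infty)=p$ and $b(\infty)=\widetilde p$. So $\xi_F\in\cX_K^0$, and by (b) it comes from a vector $Y_F$ tangent to $\cK$. We take $Y_F$ as the remaining component of $X_F$. Since $Y_F\psi=\xi_F(\infty)=p-v\cdot\widetilde p$, the vector $X_F$ respects \eqref{jump} and is tangent to $\cP$.

\emph{Proof that $\Omega(X_F,\cdot)=dF$.} The bulk terms agree by \eqref{bulkid}. Let $X$ be any tangent vector, with component $Y$ along $\cK$. At $x=0$,
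\begin{equation}\label{XL}
(XL)L^{-1}=-\tfrac12X\phi+e^{-\phi/2}\cdot\xi_Y+\tfrac12L\cdot X\tphi ,
\end{equation}
so the middle term of \eqref{dF} equals
\begin{equation}\label{middle}
\la p,X\phi\ra-\la\widetilde p,X\tphi\ra+\la e^{\phi/2}\cdot S^+,\xi_Y(\mu)\ra .
\end{equation}
We compute $\kappa(\xi_F,\xi_Y)=\la a,\xi_Y\ra_Z$ by the residue theorem. The $h$ poles at $\epsilon^j\mu$ contribute equally, and
\[
2\kappa(\xi_F,\xi_Y)=2\la p,Y\psi\ra+\la e^{\phi/2}\cdot S^+,\xi_Y(\mu)\ra .
\]
Insert this in \eqref{omega} and \eqref{omegaD}, with $Y\psi=X\phi-v\cdot X\tphi$. The result is
\[
\omega_D(X_F,X)=\la p+v\cdot\widetilde p,X\phi-v\cdot X\tphi\ra+\la p,v\cdot X\tphi\ra-\la X\phi,v\cdot\widetilde p\ra+\la e^{\phi/2}\cdot S^+,\xi_Y(\mu)\ra ,
\]
which equals \eqref{middle}.

\emph{The bracket.} By \eqref{XL}, $X_FL=W^+L-LW^-$. By \eqref{bulkid}, $X_FT(x,y)=W(x)T(x,y)-T(x,y)W(y)$ on each side. Hence
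\[
\{M(\lda),F\}_S=X_FM(\lda)=W(x_2,\lda)M(\lda)-M(\lda)W(x_1,\lda),
\]
which is \eqref{rS}.
\end{proof}

Since $f$ is only required to be local, \eqref{rS} holds in any representation of a covering group of $G$. The proof applies without change to several defects and to fields on a circle. In the periodic case the traces of $M(\lda)$ are conserved, by \eqref{eqL}, and they are in involution on the whole phase space.

\subsubsection{Local charges}

Now let $x_1=-\infty$ and $x_2=\infty$, with fields and variations decaying in the Schwartz sense. In the notation of Section \ref{CL}, define at $x=0$ the series $\Delta=g^{-1}L\widetilde g$ for the expansion at $0$, and $\Delta=g^{-1}L\widetilde g\,v^{-1}$ for the expansion at $\infty$. Both begin with $1$. For each expansion, put
\begin{equation}\label{charges}
\cI(\lda)=\int_{-\infty}^0(\widetilde u-u_{\rm vac})\,dx+(\ln\Delta)_\fs+\int_0^\infty(u-u_{\rm vac})\,dx ,
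\end{equation}
where $u_{\rm vac}=\lda\Lambda_++\lda^{-1}\Lambda_-$ and the subscript denotes orthogonal projection on $\fs$. This is the analogue of the generating function of \cite{VC}. Let $\cP_0\subset\cP$ be the set on which $\ln\Delta$ takes values in $\fs$ for both expansions.

\begin{theorem}\label{local}
Every smooth decaying solution of the field equations and defect conditions lies in $\cP_0$ and conserves $\cI(\lda)$. At every point of $\cP_0$, the coefficients of the two series $\cI(\lda)$ have Hamiltonian vectors and are in involution for $\{\,,\}_S$. Infinitely many of them are independent.
\end{theorem}

\begin{proof}
We write the argument for the expansion at $0$. The other case is the same, because $v\in\exp\fs$.

By \eqref{eqL}, $\Delta_t\Delta^{-1}=w-\Delta\cdot\widetilde w$. Suppose the terms of $\ln\Delta=\sum\lda^n\Delta_n$ of order less than $n$ lie in $\fs$ at all times. The $\fs^\perp$ part of the equation at order $\lda^{n-1}$ is then $[\Delta_n,\Lambda_-]=0$, so $\Delta_n\in\fs$. Thus the solution lies in $\cP_0$ and $(\ln\Delta)_t=w-\widetilde w$. With \eqref{conslaw} this gives $\cI_t=0$.

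A coefficient of $\cI$ has the form $I=\CT\la s,\cI\ra$, with $s$ a homogeneous loop in $\fs$. Put $S=g\cdot s$ for $x>0$ and $S=\widetilde g\cdot s$ for $x<0$. Then $S_x=[U,S]$, and on $\cP_0$ also $S^+=L\cdot S^-$. With $\theta=g^{-1}\delta g$, we have $\delta u=g^{-1}\cdot\delta U+[u,\theta]-\theta_x$. At a point of $\cP_0$, and for any variation in $\cP$,
\[
\la s,\delta\ln\Delta\ra=\la s,\delta\Delta\,\Delta^{-1}\ra=\la S^+,\delta L\,L^{-1}\ra-\la s,\theta-\widetilde\theta\ra|_{x=0} .
\]
The terms in $\theta$ and $\widetilde\theta$ cancel in $\delta I$. So $\delta I$ is the constant term of \eqref{dF}, with $\mu$ now a formal variable.

The identities used to construct $X_F$ are linear in $S$ and rational in $\mu$. They remain true for a formal Laurent series $S(\mu)$, and we may take their constant terms in $\mu$. This gives a Hamiltonian vector $X_I$, whose bulk components decay because they are local and vanish on the vacuum. It satisfies $X_IU=W_x+[W,U]$ and $X_IL=W^+L-LW^-$, where the constant term $W$ of $R(\lda,\mu)S(\mu)$ is a Laurent polynomial in $\lda$.

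Let $I'$ be a coefficient of either series, with associated $S'$. Then
\[
X_II'=\CT\Big(\int_{-\infty}^0\la S',W\ra_x\,dx+\la S',W\ra\big|_{0^-}^{0^+}+\int_0^\infty\la S',W\ra_x\,dx\Big)=0,
\]
since $\la S',W\ra$ tends to the same vacuum value at $\pm\infty$. Independence follows from that of the bulk charges, by varying the fields away from the defect.
\end{proof}

The energy and momentum can be given explicitly. They are
\begin{equation}\label{HP}
H=\int\big(\tfrac12\la\pi,\pi\ra+\tfrac12\la\phi_x,\phi_x\ra+\cW\big)\,dx+\cB_++\cB_-,\qquad J=\int\la\pi,\phi_x\ra\,dx+\cB_--\cB_+ ,
\end{equation}
with integrals over both sides. Conservation of $H$ is \eqref{EL} for $X=\partial_t$. Next, pair $K_tK^{-1}=V'-K\cdot\widetilde V'$ with $V'+K\cdot\widetilde V'$ and apply $\CT_0$. This shows that $2\partial_t\cB_+$ is the jump of $\cW-\frac12\la\phi_t-\phi_x,\phi_t-\phi_x\ra$ across the defect, which is the conservation of $H-J$.

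\section{A defect for every affine Dynkin diagram}\label{constr}

Proposition \ref{exist} is local and says nothing about reality or the sign of the energy. We now build complete families for which the Lagrangian is global, explicit and real.

\subsection{The defect matrix}

Choose a node $k\ne0$ and a simple root $\eta_*$ of $\ft$ in the $k$-th orbit. Let $\gamma$ be the fundamental coweight dual to $\eta_*$. Since $G$ is adjoint, $a^\gamma\in G$ is defined for $a\in\CC^*$. For $\sigma\in\CC^*$, take $Z=\{\epsilon^j\sigma\}$ and
\begin{equation}\label{D}
D=\prod_{j=0}^{h-1}\Big(1-\frac\lda{\epsilon^j\sigma}\Big)^{-C^j\gamma},\qquad N_0=\prod_{j=0}^{h-1}\Big(-\frac\lda{\epsilon^j\sigma}\Big)^{-C^j\gamma},\qquad d=\sum_{\eta>0}\eta(\gamma),
\end{equation}
where $\eta$ runs over the positive roots of $\ft$. Both $D$ and $N_0$ are loops. We have $D(0)=1$ and $D=\nu_0N_0$ with $\nu_0(\infty)=1$. A germ of a loop at $Z$ is determined by its germ at $\sigma$, and there $D$ creates poles of order $\eta(\gamma)$ in the root space of $\eta$. Hence
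\begin{equation}\label{dim}
\dim(\cO+D\cdot\cO)/\cO=d .
\end{equation}
The loop $D$ is singular at $\infty$, and we remove this singularity in $d$ steps.

The loop $N_0$ is a constant of the torus times $\lda^{-\tau}$, where $\tau=\sum_jC^j\gamma\in\fh_\RR$. It permutes the root spaces of $\widehat\fg$ as a translation of the extended affine Weyl group. Call a real root space an \emph{inversion} of such a loop if it has positive degree and is sent to negative degree.

To count the inversions of $N_0$, let $O$ be a $C$-orbit of roots of $\ft$. As $C$ permutes their root spaces cyclically, the degrees in which their sum occurs in $\widehat\fg$ form an arithmetic progression of step $h/|O|$. Each degree occurs once, and $0$ does not occur. The loop $N_0$ lowers these degrees by $(h/|O|)\sum_{\eta\in O}\eta(\gamma)$. So an orbit of positive roots carries exactly $\sum_{\eta\in O}\eta(\gamma)$ inversions, and an orbit of negative roots carries none. There are $d$ in all.

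Write $\sx_i(a)=\exp(ae_i)$, $\sy_i(a)=\exp(af_i)$ and $\bar s_i=\sx_i(1)\sy_i(-1)\sx_i(1)$. The last loop represents the simple reflection $s_i$. A computation in $SL_2$ gives
\begin{equation}\label{sl2}
\sx_i(a)\sy_i(-1/a)=\sy_i(1/a)\,a^{\alpha_i^\vee}\bar s_i .
\end{equation}
Let $q\in\CC^d$ and $a_j=e^{q_j}$. For $j=1,\dots,d$, choose a node $i_j$ such that $z_j$ below has positive degree, and set
\begin{equation}\label{N}
z_j=N_{j-1}^{-1}\cdot f_{i_j},\qquad N_j=a_j^{\alpha_{i_j}^\vee}\,\bar s_{i_j}N_{j-1} .
\end{equation}
Such a node exists as long as $N_{j-1}$ has inversions. Since $s_i$ changes the sign of just one positive root, $N_j$ has the same inversions as $N_{j-1}$ except $\CC z_j$. So $(i_1,\dots,i_d)$ is a reduced word, which we fix independently of $q$. The inversions of $N_j$ span the subalgebra
\[
\fn_j=\operatorname{span}(z_{j+1},\dots,z_d),
\]
which does not depend on $q$.

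The loop $N_d$ has no inversion, so it permutes the lines $\CC e_i$ and the lines $\CC f_i$. It is therefore independent of $\lda$. Call a loop $f$ real if $f(\bar\lda)=\overline{f(\lda)}$ for the real form of (A1). We prove the following in Appendix \ref{AppB}.

\begin{lemma}\label{sign}
For every $\rho>0$ one can choose $\sigma$ so that $D$ is real and $N_d=e^\psi v$. Here $v\in G$ permutes the $E_i$ and the $F_i$ by a symmetry of the diagram, and
\begin{equation}\label{psi}
\psi=\psi_0+\sum_{j=1}^dq_j\beta_j,\qquad\beta_j=s_{i_d}\cdots s_{i_{j+1}}\alpha_{i_j}^\vee\in\fh_\RR ,
\end{equation}
with $\psi_0\in\fh_\RR$ given by $\la\alpha_i,v^{-1}\cdot\psi_0\ra=\delta_{ik}\ln\rho$ for $i\ge1$.
\end{lemma}

From now on $\sigma$ is chosen in this way. Starting from $K_0=D$, define
\begin{equation}\label{rec}
K_j=\sx_{i_j}(a_j)\,K_{j-1}\exp\big(-(a_j^{-1}+c_j)z_j\big),\qquad\nu_j=K_jN_j^{-1},
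\end{equation}
where $c_j$ is the coefficient of $f_{i_j}$ in the expansion of $\ln\nu_{j-1}$ at $\infty$.

\begin{lemma}\label{regular}
Each $\nu_j$ is holomorphic at $\infty$, with $\nu_j(\infty)=1$. Consequently $K=K_d$ is a defect matrix with $K(\infty)=e^\psi v$.
\end{lemma}

\begin{proof}
Assume the claim for $j-1$, and write $i,a,c$ for $i_j,a_j,c_j$. By \eqref{rec} and \eqref{sl2},
\[
K_j=\sx_i(a)\,\nu_{j-1}\,\sy_i(-c-1/a)\,N_{j-1}=\big[\sx_i(a)\,\nu_{j-1}\sy_i(-c)\,\sx_i(-a)\big]\,\sy_i(1/a)\,N_j .
\]
The logarithm of $\nu_{j-1}\sy_i(-c)$ involves only negative root spaces other than $\CC f_i$. Their sum is stable under $\operatorname{ad}e_i$, so the expression in brackets tends to $1$ at $\infty$. This proves the claim. Finally, $K=ADB$ with polynomial loops $A,B$ equal to $1$ at $\lda=0$.
\end{proof}

The recursion shows that the coefficients $\chi_i^\pm$ of $K$ are Laurent polynomials in $a_1,\dots,a_d$ with real coefficients.

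\subsection{The Lagrangian}

\begin{proposition}\label{complete}
The matrices $K(q)$, $q\in\CC^d$, form a complete family, and
\begin{equation}
\omega=-\sum_{j<l}\la\beta_j,\beta_l\ra\,dq_j\wedge dq_l .
\end{equation}
The vectors $\beta_j$ span $\fh$ and satisfy $\la\beta_j,v\cdot\tau\ra>0$.
\end{proposition}

\begin{proof}
Condition (a) holds with $K_*=D$. Let $\xi_j=(\partial K/\partial q_j)K^{-1}$, so that $\xi_j(\infty)=\beta_j$. We claim that $\kappa(\xi_j,\xi_l)=0$ for $j<l$.

Write $K=ADB=A'K_jB'$, where $A'$ and $B'$ collect the factors of the steps after the $j$-th. Then $(\partial A/\partial q_j)A^{-1}=a_j\,A'\cdot e_{i_j}$. As $K_j$ does not depend on $q_l$,
\[
\kappa(\xi_j,\xi_l)=a_j\la e_{i_j},K_j\cdot z\ra_Z,\qquad z=(\partial B'/\partial q_l)B'^{-1}\in\fn_j .
\]
There is no contribution from $\lda=0$, where both arguments vanish. At $\infty$, we have $K_j\cdot z=\nu_j\cdot(N_j\cdot z)$, and $N_j\cdot z$ has only negative degrees. So the contribution is proportional to the coefficient of $f_{i_j}$ in $N_j\cdot z$. This coefficient vanishes: $N_j^{-1}\cdot f_{i_j}$ lies in the root space opposite to that of $z_j$, which has negative degree. The claim follows.

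By \eqref{sym}, the remaining entries are $\kappa(\xi_j,\xi_j)=\frac12|\beta_j|^2$ and $\kappa(\xi_l,\xi_j)=\la\beta_j,\beta_l\ra$ for $j<l$. This gives $\omega$. The matrix $\kappa(\xi_j,\xi_l)$ is triangular and invertible, so the $\xi_j$ are linearly independent. By \eqref{dim} they form a basis of $\cX_K^0$, which is (b).

From \eqref{N} we get
\begin{equation}\label{zj}
z_j=-a_j^2\,N_j^{-1}\cdot e_{i_j},
\end{equation}
so the $\fh$-weight of $z_j$ is a positive multiple of $v^{-1}\cdot\beta_j$. This weight is positive on $\tau$, because $N_0$ lowers the degree of $z_j$. The weights of the $z_j$ include the restrictions to $\fh$ of all roots with $\eta(\gamma)>0$. These roots span $\ft^*$, since the Dynkin diagram of $\fg$ is connected.
\end{proof}

It remains to control the sign of the potential. This is done in Appendix \ref{AppC}.

\begin{proposition}\label{positive}
For $q\in\RR^d$, all the $\chi_i^\pm$ are nonnegative, and $\sum_i\chi_i^+>\sum_je^{q_j}$. The map $(\psi,\sum_i\chi_i^+):\RR^d\to\fh_\RR\times\RR$ is proper.
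\end{proposition}

We can now state the main result.

\begin{theorem}\label{main}
Take any affine Dynkin diagram, twisted or untwisted, any node $k\ne0$ and any $\rho>0$. Let $\phi=v\cdot\tphi+\psi_0+\sum_jq_j\beta_j$ at $x=0$, and let
\begin{multline}\label{final}
\cL_D=\tfrac12\la v\cdot\tphi,\phi_t\ra-\tfrac12\la\phi,v\cdot\tphi_t\ra+\sum_{j<l}\la\beta_j,\beta_l\ra\,q_j\,\partial_tq_l\\
-\sum_{i=0}^r\frac{\sqrt{2n_i}}{|\alpha_i|}\Big(\chi_i^+(q)+e^{\la\alpha_i,\phi\ra}\chi_i^-(q)\Big),
\end{multline}
where the $\chi_i^\pm$ are the real Laurent polynomials in the $e^{q_j}$ determined by \eqref{rec}.
\begin{itemize}
\item[(i)] After a real affine change of variables, $\cL_D$ depends on $\phi$, $\tphi$ and $d-r$ auxiliary fields, all unconstrained. Its defect conditions are equivalent to $L_t=VL-L\widetilde V$.
\item[(ii)] The defect conditions are canonical for $\{\,,\}_T$, with generating functional $\oint\cL_D\,dt$.
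\item[(iii)] The model with this defect is Liouville integrable for $\{\,,\}_S$. The monodromy matrix satisfies \eqref{rS}, and \eqref{charges} generates infinitely many independent local charges, conserved and in involution on solutions.
\item[(iv)] For real fields, the conserved energy $H$ is positive. It bounds the $H^1\times L^2$ norms of $(\phi,\pi)$ and $(\tphi,\tpi)$, as well as $|q|$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{complete}, the density \eqref{final} is \eqref{LD} for a complete family, and $\psi$ is an affine map onto $\fh$. Statements (i)--(iii) then follow from Propositions \ref{Lax} and \ref{canonical} and Theorems \ref{Sklyanin} and \ref{local}.

For (iv), write $\cW=\sum n_i(e^{\la\alpha_i,\phi\ra}-1-\la\alpha_i,\phi\ra)$. Each term is nonnegative, and $\max_i\la\alpha_i,\phi\ra$ is at least a positive constant times $|\phi|$. So $\cW\ge c|\phi|^2$ for some $c>0$. Since $\cB_+>0$ and $\cB_-\ge0$, the energy bounds the stated norms and $\cB_+$. The norms bound $\phi(0)$ and $\tphi(0)$, hence $\psi$. Proposition \ref{positive} then bounds $q$.
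\end{proof}

The kinetic term of \eqref{final} has constant coefficients, so these defects belong to the general class proposed in \cite{BB}.

\subsection{Examples}

The number $d$ is the coefficient of $\eta_*$ in the sum of the positive roots. Some of its smallest values are as follows.
\[
\begin{array}{c|cccccccccc}
&A_r^{(1)}&D_r^{(1)}&A_2^{(2)}&G_2^{(1)}&D_4^{(3)}&F_4^{(1)}&E_6^{(2)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}\\\hline
d&r&2r-2&2&6&6&16&16&16&27&58\\
d-r&0&r-2&1&4&4&12&12&10&20&50
\end{array}
\]
No complete family of nonconstant defect matrices has smaller dimension. Indeed, by the Cartan decomposition, near a singular point $K$ equals $(\lda-\lda_0)^{-\gamma'}$ up to holomorphic factors, with $\gamma'$ a nonzero dominant coweight. This point contributes $\sum_{\eta>0}\eta(\gamma')$ to $\dim\cX_K^0$.

For $A_r^{(1)}$, $A_2^{(2)}$ and $D_4^{(1)}$, the number $d-r$ of auxiliary fields agrees with \cite{BCZ2,CZ,BB}. For every exceptional diagram it exceeds the rank, which may be why these defects were not found by direct search.

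For $A_1^{(1)}$, use $2\times2$ matrices with $\la a,b\ra=\operatorname{tr}ab$ and $\phi=\operatorname{diag}(\varphi,-\varphi)/\sqrt2$. Then $d=1$, $\rho=\sigma^2$, $v$ acts as $-1$ on $\fh$, and
\[
K=\begin{pmatrix}1&\lda/(\sigma^2a_1)\\\lda a_1&1\end{pmatrix},\qquad
\cL_D=\tfrac12(\varphi\widetilde\varphi_t-\widetilde\varphi\varphi_t)-\frac2\sigma\cosh\frac{\varphi+\widetilde\varphi}{\sqrt2}-2\sigma\cosh\frac{\varphi-\widetilde\varphi}{\sqrt2} .
\]
For imaginary fields this is, up to normalisation, the sine-Gordon defect of \cite{BCZ1,C}. Theorems \ref{Sklyanin} and \ref{local} supply its equal-time structure.

As an illustration of the exceptional cases, take $G_2^{(1)}$ with $\alpha_0=-2\alpha_1-3\alpha_2$ and $k=1$. The word is $(0,1,2,1,2,1)$ and $v=1$, so $\psi=\phi-\tphi$. One finds
\begin{gather*}
e^{\la\alpha_1,\psi\ra}=\rho\,\frac{a_1a_4a_5^3a_6^2}{a_2},\qquad e^{\la\alpha_2,\psi\ra}=\frac{a_2a_3}{a_5a_6},\\
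\chi_0^+=a_1,\qquad\chi_1^+=a_2+a_4+a_6+a_6(1+a_6c_6)e^{-\la\alpha_1,\psi\ra},\qquad\chi_2^+=a_3+a_5,\\
c_6=\frac{a_2^2(a_3+a_5)^3+a_2a_4a_5^2(3a_3+2a_5)+a_4^2a_5^3}{a_2^2a_3^3a_4},\\
\chi_0^-=\frac1{a_1}+\rho\big(a_2a_3^3a_4+a_2(a_3+a_5)^3a_6+a_4a_5^3a_6\big)+\rho^2a_1a_2a_3^3a_4^2a_5^3a_6,\\
\chi_1^-=\frac1{a_6},\qquad\chi_2^-=\frac1{a_5}+\frac{a_6\big(a_2(a_3+a_5)^2+a_4a_5^2\big)}{a_2a_3^2a_4a_5} .
\end{gather*}

\section{Conclusions}\label{concl}

The picture obtained in \cite{C} for one defect of the sine-Gordon model has been extended in three ways.
\begin{itemize}
\item Every affine Toda field theory has integrable Lagrangian defects with positive energy. There is a one-parameter family for each node other than $0$.
\item The Lagrangian is read off from the defect matrix. Its kinetic term comes from the singularities of the matrix, and its potential from the first Taylor coefficients at $0$ and $\infty$. The same Lagrangian generates the canonical transformation for $\{\,,\}_T$.
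\item The equal-time bracket can be used as well. Once the kinetic term of the defect is included in the two-form, the $r$-matrix algebra of the monodromy matrix follows from the action.
\end{itemize}
We have not shown that the charges form a complete set, nor computed the delays of solitons crossing these defects. Since $\omega$ is constant in the variables $q_j$, these variables also offer a starting point for constructing quantum transmission matrices for the exceptional theories.

\section*{Appendix}
\appendix

\section{Proof of Proposition \ref{exist}}\label{AppA}

Let $K_*$ be a defect matrix. Let $b$ range over a small ball in a complement of $\cO\cap K_*^{-1}\cdot\cO$ in $\cO$; this complement has finite dimension. Surround $Z$ by a symmetric system of small circles. By the Cauchy integral, a H\"older loop in $\fg$ on these circles is uniquely the sum of a loop holomorphic inside them and a loop holomorphic outside them which vanishes at $0$. The inverse function theorem therefore gives a factorisation
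\[
K_*e^bK_*^{-1}=A^{-1}A_{\rm out}
\]
with $A$ holomorphic inside, $A_{\rm out}$ holomorphic outside, and $A_{\rm out}(0)=1$. Both factors are close to $1$ and holomorphic in $b$.

The loop $K=A_{\rm out}K_*=AK_*e^b$ is meromorphic on $\PP^1$, hence rational. The value $A_{\rm out}(\infty)$ is close to $1$ and fixed by $C$, so it lies in $\exp\fh$. Thus $K$ is a defect matrix and (a) holds. At $b=0$, we have $\delta K\,K^{-1}\equiv K_*\cdot\delta b$ modulo $\cO$, so (b) holds there. It holds nearby because $\dim\cX_K^0$ is constant by (a).

Now take any complete family, and put $\theta_1=A^{-1}dA$ and $\theta_2=K_*\cdot(dB\,B^{-1})$. Then $\xi=dK\,K^{-1}=A\cdot(\theta_1+\theta_2)$ and $\omega=\la\theta_1\wedge\theta_2\ra_Z$. We have $d\theta_1=-\frac12[\theta_1,\theta_1]$ and $d\theta_2=\frac12[\theta_2,\theta_2]$. Terms cubic in $\theta_1$ alone, or in $\theta_2$ alone, have no residue. Hence
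\[
d\omega=-\tfrac12\la[\theta_1,\theta_1]\wedge\theta_2\ra_Z-\tfrac12\la\theta_1\wedge[\theta_2,\theta_2]\ra_Z=-\tfrac16\la\xi\wedge[\xi,\xi]\ra_Z .
\]
This vanishes by the residue theorem, since $\xi(0)=0$ and $\xi(\infty)$ takes values in the abelian algebra $\fh$.\qed

\section{Proof of Lemma \ref{sign}}\label{AppB}

Moving the torus factors to the left in \eqref{N} gives $N_d=\exp(\sum q_j\beta_j)N$, where $N=\bar wN_0$ and $\bar w=\bar s_{i_d}\cdots\bar s_{i_1}$. The constant $N\in G$ satisfies $N\cdot E_i=t_iE_{i'}$, for a symmetry $i\mapsto i'$ of the diagram and numbers $t_i\ne0$.

Let $i\ne0,k$. Then $N_0$ fixes $e_i$, so $\bar w\cdot e_i=t_ie_{i'}$. It follows that $\bar w\bar s_i\bar w^{-1}=t_i^{\alpha_{i'}^\vee}\bar s_{i'}$ on every integrable module of the affine algebra. But $\bar w\bar s_i$ and $\bar s_{i'}\bar w$ are products along two reduced words for the same Weyl group element. They are equal by the braid relations, so $t_i=1$.

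Let $l$ be the length of the $k$-th orbit of simple roots. Since $N_0=N_0|_{\sigma=1}\,\sigma^\tau$ and $\la\alpha_k,\tau\ra=h/l$, the number $t_k$ is a nonzero constant times $\sigma^{h/l}$. Choose $\sigma$ so that $t_k=\rho$. By (A5), $\prod t_i^{n_i}=1$, whence $t_0=\rho^{-n_k}$. Define $c\in\fh_\RR$ by $\la\alpha_i,c\ra=\delta_{ik}\ln\rho$ for $i\ge1$. Then $v=Ne^{-c}$ sends $E_i$ to $E_{i'}$ for all $i$, and therefore $F_i$ to $F_{i'}$. This gives \eqref{psi} with $\psi_0=v\cdot c$.

It remains to show that $D$ is real. The loop $D$ is unchanged under $(\gamma,\sigma)\to(C\gamma,\epsilon\sigma)$, and hence under $\sigma\to\epsilon^l\sigma$. So among all the loops \eqref{D} attached to the node $k$, it is determined by $t_k$. Complex conjugation fixes the $E_i$, so it preserves $\ft$ and each orbit of simple roots, and it turns $C$ into $C^{-1}$. Thus $\overline{D(\bar\lda)}$ is again a loop of this kind. As $\bar w$ is real, its parameter is $\bar t_k=t_k$. Hence it equals $D$.\qed

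\section{Proof of Proposition \ref{positive}}\label{AppC}

Write $K_j=A_jDB_j$ according to \eqref{rec}. The logarithm of $D$ has no term of degree $1$, because $\ft\cap\fg_1=0$. By (A3), the only inversion of $N_0$ of degree $1$ is $\CC e_k$. By \eqref{zj}, $z_d$ has degree $1$, so $z_d=-a_d^2e^{-\la\alpha_{i_d},\psi\ra}e_k$. Therefore
\begin{equation}\label{kplus}
k_+=\sum_{j=1}^da_jE_{i_j}+a_d(1+a_dc_d)\,e^{-\la\alpha_{i_d},\psi\ra}E_k .
\end{equation}
To find the sign of $c_d$, run the recursion \eqref{rec} from $N_0$ instead of $D$, and mark the results with a circle. The $N_j$ and $z_j$ are unchanged, and $\nu_j^\circ(\infty)=1$ by the proof of Lemma \ref{regular}.

\medskip
\emph{Step 1: $c_d=c_d^\circ$.} We have $A_dN_0\nu_0B_d=\nu_dN_d$ and $A_dN_0B_d^\circ=\nu_d^\circ N_d$, with $N_d$ constant. So $(B_d^\circ)^{-1}\nu_0B_d$ tends to $1$ at $\infty$. Its three factors take values in the Borel subgroup of $G$. Apply the homomorphism from this subgroup to the affine group of the line which retains only the character $\eta_*$ and the root subgroup of $\eta_*$. The orbit of $\eta_*$ carries the single inversion $\CC z_d$. So $B_d$ and $B_d^\circ$ become translations by $(a_d^{-1}+c_d)b\lda$ and $(a_d^{-1}+c_d^\circ)b\lda$, with the same $b\ne0$. The loop $\nu_0$ becomes a dilation which tends to $1$. The product can tend to the identity only if $c_d=c_d^\circ$.

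\medskip
\emph{Step 2: $c_d^\circ\ge0$.} It suffices to show that
\begin{equation}\label{twist}
\nu_j^\circ=\sy_{i_1}(b_1)\cdots\sy_{i_j}(b_j)\qquad\text{for some }b_1,\dots,b_j>0 .
\end{equation}
Let $\cG_+$ be the group of loops in $G$ which are holomorphic on $\CC$. For $l\le j$, the vector $N_j\cdot z_l$ has positive degree, so $N_jB_j^\circ N_j^{-1}\in\cG_+$. Hence
\begin{equation}\label{coset}
\nu_j^\circ\,\cG_+=\sx_{i_j}(a_j)\cdots\sx_{i_1}(a_1)\,\bar s_{i_1}^{-1}\cdots\bar s_{i_j}^{-1}\,\cG_+ .
\end{equation}
In the middle, use $\sx_i(a)\bar s_i^{-1}=\sy_i(1/a)\,a^{\alpha_i^\vee}\sx_i(-1/a)$ with $i=i_1$. Since the word is reduced, the last two factors pass through $\bar s_{i_2}^{-1}\cdots\bar s_{i_j}^{-1}$ into $\cG_+$. Now move $\sy_{i_1}$ to the far left. It commutes with $\sx_i$ for $i\ne i_1$, and
\[
\sx_i(a)\sy_i(b)=\sy_i\Big(\frac b{1+ab}\Big)\,\sx_i\big(a(1+ab)\big)\,(1+ab)^{\alpha_i^\vee}.
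\]
Moving the torus factors to the right only rescales parameters by positive numbers. We obtain $\sy_{i_1}(b_1)$, with $b_1>0$, times a coset of the form \eqref{coset} for the word $(i_2,\dots,i_j)$ and positive parameters. By induction, the two sides of \eqref{twist} define the same coset. Both are holomorphic on $\PP^1\setminus\{0\}$ and equal $1$ at $\infty$, so they are equal by Liouville's theorem.

\medskip
\emph{Step 3: properness.} By \eqref{kplus} and the first two steps, $\chi_i^+\ge0$ and $\Sigma=\sum_i\chi_i^+>\sum_je^{q_j}$. So $\Sigma$ bounds each $q_j$ from above. Moreover $\la\psi-\psi_0,v\cdot\tau\ra=\sum_jq_j\la\beta_j,v\cdot\tau\ra$ has positive coefficients, by Proposition \ref{complete}. So bounds on $\Sigma$ and $\psi$ also bound each $q_j$ from below.

\medskip
\emph{Step 4: $\chi_i^-\ge0$.} Fix $i$ and write $\chi=\chi_i^-$. The loop
\[
\xi=e_i-\nu_d\cdot e_i=e_i-K\cdot\big(K(\infty)^{-1}\cdot e_i\big)
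\]
is real and belongs to $\cX_K^0$. By completeness, $\xi=\xi_Y$ for a smooth real vector field $Y$ on $\RR^d$. We compare its expansions with \eqref{xiexp}.

At $0$, we get $Yk_+=E_i-e^{-\la\alpha_i,\psi\ra}v^{-1}\cdot E_i$. At $\infty$, the constant term is $[E_i,k_-]=\chi\alpha_i^\vee$. Twice a simple root is not a root of $\widehat\fg$, so the term of degree $-2$ in $\ln\nu_d$ does not contribute to the coefficient of $f_i$ in $\xi$. That coefficient comes from $-\frac12[k_-,[k_-,E_i]]$ and equals $\chi^2$. By \eqref{xiexp} it also equals $Y\chi+2\chi^2$. Altogether,
\[
Y\psi=\chi\,\alpha_i^\vee,\qquad Y\chi=-\chi^2,\qquad Y\Sigma=1-e^{-\la\alpha_i,\psi\ra} .
\]
Suppose $\chi=\chi_*<0$ at some point, where $\psi=\psi_*$. Along the trajectory of $Y$ from this point,
\[
\chi(s)=\frac{\chi_*}{1+s\chi_*},\qquad\psi(s)=\psi_*+\ln(1+s\chi_*)\,\alpha_i^\vee,\qquad\frac{d\Sigma}{ds}=1-\frac{e^{-\la\alpha_i,\psi_*\ra}}{(1+s\chi_*)^2} .
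\]
By Step 3 the trajectory exists for all $0\le s<-1/\chi_*$. But then $\Sigma\to-\infty$ at the end of this interval, contradicting $\Sigma>0$.\qed

\end{document}
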